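\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,natbib,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[small]{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\P}[1]{{\mathbb{P}\left[#1\right]}}
\newcommand{\E}[1]{{\mathbb{E}\left[#1\right]}}

\title{\bf\Large The Least Background Risk\\ That Makes a Gamble Dominant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mu, Pomatto, Strack and Tamuz give a sufficient condition for background risk to make accepting a favorable gamble stochastically dominant. We give a necessary and sufficient condition, with no assumption on the distribution of the background risk. We show that among the background risks that make a gamble dominant there is a least risky one: the all-time low of the gains from playing the gamble repeatedly. This determines the minimal variance exactly. We also characterize the background risks that rule out risk aversion over small stakes.
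\end{abstract}

\section{Introduction}

A gamble that a person would refuse in isolation can become hard to refuse once it is added to the other risks she bears. \citet*{MPST}, henceforth MPST, prove that if a bounded gamble $X$ has positive mean, and its riskiness $\rR(X)$ is at most the exponential size $\rS(W)$ of an independent background risk $W$, then $W+X$ first-order stochastically dominates $W$. A decision maker who rejects $X$ must then be violating dominance or neglecting $W$. In this paper we determine exactly which background risks have this effect, and which of them is the smallest.

Consider the fifty-fifty gamble with a gain of \$11 and a loss of \$10. MPST show that a Laplace background risk with standard deviation \$156 makes it dominant. The remarks following their proof also cover a one-sided exponential risk, which lowers the figure to $\rR(X)\approx\$110.08$. Their condition is necessary if \emph{all} gambles of this riskiness are to be dominant, but it is not necessary for the gamble at hand. For instance, rounding wealth down to a whole cent keeps this gamble dominant and reduces $\rS(W)$ to zero. So their theorem leaves open whether some other distribution could do with a standard deviation of, say, \$20.

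Our first result closes the gap between sufficiency and necessity. Theorem~\ref{thm:iff} states that accepting $X$ is dominant \emph{if and only if}
\[
\rR(X)\le \rS(W+N_X),
\]
where $N_X$ is an explicit noise term with values between the worst and the best outcome of the gamble. Noise never lowers the exponential size, so this contains the theorem of MPST.

Our main result, Theorem~\ref{thm:least}, identifies the least background risk. Imagine playing the gamble again and again, and let $D$ be the largest cumulative loss that is ever reached. Accepting $X$ is dominant under the background risk $-D$. Up to a shift, every other background risk that has this property and a finite mean is a mean-preserving spread of $-D$. The same is true if we only ask that risk-averse decision makers accept. It follows that the least possible variance is
\[
\sigma_*(X)^2=\sum_{n=1}^\infty\frac1n\,\E{\min\{0,X_1+\dots+X_n\}^2},
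\]
where $X_1,X_2,\dots$ are independent copies of $X$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
\toprule
 & \multicolumn{2}{c}{\textbf{Condition of MPST}} & \textbf{Least possible}\\
\textbf{Gamble} & Laplace & Exponential & $\sigma_*(X)$\\
\midrule
Gain 11 or lose 10, fifty-fifty & 155.68 & 110.08 & in $[110.03,\,110.09]$\\
Gain 550 or lose 500, fifty-fifty & 7784.1 & 5504.2 & in $[5501.6,\,5504.2]$\\
$\pm100$, loss probability $1\%$ & 30.78 & 21.76 & 10.15\\
$\pm100$, loss probability $0.1\%$ & 20.48 & 14.48 & 3.17\\
Exponential gain, Pareto loss & $\infty$ & $\infty$ & 33.54\\
\bottomrule
\end{tabular}
\caption{Standard deviations of background risk, in dollars, at which accepting a gamble becomes dominant. The last column is the minimum over all distributions. The calculations are explained in \S\ref{sec:results}.}
\label{tab:main}
\end{table}

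Table~\ref{tab:main} illustrates the result. For the \$11/\$10 gamble, no distribution with standard deviation below \$110.03 is enough. When losses are rare, the true threshold can be an arbitrarily small fraction of the one given by MPST. When losses have a power tail, their condition is never met, and yet a modest background risk can suffice.

Finally, Theorem~\ref{thm:small} characterizes the background risks under which every bounded favorable gamble becomes dominant when its stakes are scaled down. The condition $\rS(W)>0$, which MPST show to be sufficient, turns out not to be necessary.

\paragraph{Related Literature.}
\citet{Rabin} shows that expected utility cannot plausibly account for risk aversion over small stakes. \citet*{BHT} and \citet{SS} use background risk to extend this critique to other classes of preferences, and MPST extend it to all monotone preferences.

That independent noise can create stochastic dominance was discovered by \citet{Tarsney} and by \citet*{PST}. Tarsney gives a sufficient condition and a separate necessary one. Pomatto, Strack and Tamuz prove that a suitable noise exists for any two gambles with different means, bound its size for bounded gambles, and suggest quantitative versions as a topic for further research. \citet*{GZH} extend their existence theorem to higher orders of dominance. To our knowledge, the minimal noise has not been determined before.

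Our tools come from the theory of random walks. The variable $D$ is the stationary waiting time of \citet{Lindley}, and its distribution is given by the identity of \citet{Spitzer}. \citet{Meilijson} points out that the riskiness index of \citet{AS} is the reciprocal of the adjustment coefficient of ruin theory, and uses it to bound $D$. The key step in the proof of Theorem~\ref{thm:least} uses the stopping rule of \citet*{DLT}, who solved the optimal stopping problem for a random walk with reward $x^+$. What we add at this step is the observation that any background risk making $X$ dominant yields an upper bound on the value of their problem.

\section{Model}\label{sec:model}

A \emph{gamble} is a random variable $X$ with finite mean $\mu=\E{X}>0$ and $\P{X<0}>0$. It need not be bounded. A \emph{background risk} is any real random variable $W$ independent of $X$, and we write $G$ for its c.d.f. We do not require $W$ to have a density, full support, or moments. Final wealth is $W+X$ if the gamble is accepted and $W$ otherwise. Auxiliary random variables are independent of everything else unless we say otherwise, and $\cE$ denotes an exponential variable with mean one.

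\paragraph{Monotone Preferences.}
Following MPST, we call accepting $X$ \emph{dominant} under $W$ if $W+X$ first-order stochastically dominates $W$, that is, if
\begin{equation}\label{eq:fosd}
\E{G(a-X)}\le G(a)\quad\text{for all }a\in\RR.
\end{equation}
This holds exactly when every preference that is monotone in first-order dominance weakly favors acceptance.\footnote{The preference represented by $Z\mapsto\inf_a(G(a)-\P{Z\le a})$ is monotone, and strictly favors rejecting every gamble for which \eqref{eq:fosd} fails.}

\paragraph{Risk Aversion.}
For $Z$ with finite mean, let $u_Z(a)=\E{(a-Z)^+}=\int_{-\infty}^a\P{Z\le b}\,\dd b$. If $W$ has finite mean, accepting $X$ is \emph{second-order dominant} when
\begin{equation}\label{eq:sosd}
\E{u_W(a-X)}\le u_W(a)\quad\text{for all }a\in\RR.
\end{equation}
This weaker condition follows from \eqref{eq:fosd} by integration. We say that $Z$ is a \emph{mean-preserving spread} of $Z'$ if the two have the same mean and $u_Z\ge u_{Z'}$. Equivalently, $\E{\phi(Z)}\ge\E{\phi(Z')}$ for all convex $\phi$ \citep{RS}.

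\section{Main Results}\label{sec:results}

We first recall the two indices used by MPST, in a form that covers all distributions.

\paragraph{Size and Riskiness.}
The \emph{exponential size} $\rS(W)$ is the supremum of those $s>0$ for which $W$ has a density $g$ with $\ee^{-a/s}g(a)$ non-increasing. It is zero if there is no such $s$. For a smooth positive density it equals $(\sup_a g'(a)/g(a))^{-1}$. As MPST observe, the condition on $g$ says that $y\mapsto G(s\ln y)$ is concave on $(0,\infty)$. Concavity survives limits, so it holds if and only if $s\le\rS(W)$. It also survives translations and mixtures of $G$, and therefore
\begin{equation}\label{eq:noise}
\rS(W+N)\ge\rS(W)\quad\text{for every independent }N.
\end{equation}

The \emph{riskiness} $\rR(X)$ is the smallest $s>0$ with $\E{\ee^{-X/s}}\le1$, and is infinite if there is none. It is finite exactly when $\E{\ee^{-\lambda X}}<\infty$ for some $\lambda>0$. If $X$ is bounded below, then $\E{\ee^{-X/\rR(X)}}=1$, which is the definition of \citet{AS}.

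\paragraph{An Exact Condition.}
Given a gamble with $r=\rR(X)<\infty$, let $N_X$ have density
\begin{equation}\label{eq:n}
n_X(a)=\frac1\mu\left(\min\{1,\ee^{a/r}\}-\E{\min\{1,\ee^{(a-X)/r}\}}\right).
\end{equation}
We check in \S\ref{sec:proofs} that this is a probability density, and that for bounded $X$ it vanishes outside $[\min X,\max X]$. For the \$11/\$10 gamble it is nearly triangular on $[-10,11]$.

\begin{theorem}\label{thm:iff}
Let $X$ be a gamble with finite riskiness and let $W$ be any background risk. Accepting $X$ is dominant if and only if $\rR(X)\le\rS(W+N_X)$.
\end{theorem}

By \eqref{eq:noise}, this implies Theorem~1 of MPST. It also supplies a converse: if a single bounded gamble $X$ is dominant under $W$, then adding to $W$ a noise no larger than the stakes of $X$ makes \emph{every} gamble of equal or lower riskiness dominant. An exact condition that also covers infinite riskiness is given in \S\ref{sec:infinite} of the Appendix.

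\paragraph{The Least Background Risk.}
Let $T_n=-(X_1+\dots+X_n)$ be the cumulative loss after $n$ independent plays of $X$, with $T_0=0$. Define the \emph{maximal loss}
\[
D=\sup_{n\ge0}T_n.
\]
By the law of large numbers $T_n\to-\infty$, so $D$ is almost surely finite.

\begin{theorem}\label{thm:least}
Let $X$ be any gamble.
\begin{itemize}
\item[(i)] Accepting $X$ is dominant under a background risk distributed as $-D$.
\item[(ii)] If accepting $X$ is dominant under $W$, then $W$ assigns probability at most $\P{D\le x}$ to every interval of length $x\geq 0$.
\item[(iii)] If $W$ has finite mean and accepting $X$ is dominant under $W$, or merely second-order dominant, then $\E{D}<\infty$ and $W-\E{W}$ is a mean-preserving spread of $\E{D}-D$.
\end{itemize}
\end{theorem}

Part (ii) says that $-D$ is the most concentrated background risk making $X$ dominant, at every scale. Part (iii) says that it minimizes $\E{\phi(W-\E{W})}$ for all convex $\phi$ at once. In particular, let $\sigma_*(X)$ be the infimum of the standard deviations of background risks under which accepting $X$ is dominant. A variable without a finite second moment is taken to have infinite variance.

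\begin{corollary}\label{cor:variance}
For every gamble $X$,
\[
\sigma_*(X)^2=\Var(D)=\sum_{n=1}^\infty\frac1n\,\E{(T_n^+)^2}.
\]
This is finite if and only if $\E{\max\{-X,0\}^3}<\infty$. In that case the infimum is attained by the distribution of $-D$ and its translates, and by no other distribution.
\end{corollary}

The infimum is unchanged if we impose the regularity assumptions of MPST. Indeed, adding a small Normal variable to $-D$ preserves dominance, and gives a density that is smooth, positive and eventually decreasing. The next result compares $\sigma_*(X)$ with $\rR(X)$.

\begin{corollary}\label{cor:bounds}
If $\rR(X)<\infty$, then $\sigma_*(X)<\rR(X)$. If the gamble never loses more than $L$, then
\[
\rR(X)^2-\frac{L^2}{9}\ \le\ \sigma_*(X)^2\ <\ \rR(X)^2.
\]
\end{corollary}

The first two rows of Table~\ref{tab:main} come from Corollary~\ref{cor:bounds}. The Laplace and exponential columns report $\sqrt2\,\rR(X)$ and $\rR(X)$. For the next two rows, let $X$ lose $L$ with probability $q<1/2$ and gain $L$ otherwise. Then $\P{D\ge jL}=(q/(1-q))^j$ for $j=0,1,\dots$, and so
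\[
\sigma_*(X)=\frac{L\sqrt{q(1-q)}}{1-2q},\qquad \rR(X)=\frac{L}{\ln((1-q)/q)}.
\]
The ratio $\sigma_*(X)/\rR(X)$ tends to zero with $q$. In the last row $X=20\cE-B$, where $\P{B>y}=(1+y/30)^{-4}$ for $y\ge0$. Here $\rR(X)=\infty$, while $\sigma_*(X)^2=1125$.\footnote{By the Pollaczek--Khinchine formula \citep[Ch.~VIII]{Asmussen}, the measure $\chi$ in \eqref{eq:geometric} below has density $\P{B>y}/20$. Its mass is $1/2$ and its first two moments are $7.5$ and $450$. Hence $\E{D}=15$ and $\Var(D)=900+15^2$.}

\paragraph{Small Stakes.}
We now fix the background risk and shrink the gamble. For $h>0$, let $\rho_h(W)$ be the smallest $\rho$ such that
\[
\P{a<W\le a+h}\le\rho\cdot\P{a-h<W\le a}\quad\text{for all }a\in\RR,
\]
and set $\rho_h(W)=\infty$ if there is none. We always have $\rho_h(W)\ge1$, since otherwise the probabilities of consecutive intervals would grow geometrically as we move to the left.

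\begin{theorem}\label{thm:small}
For any background risk $W$, the following are equivalent:
\begin{itemize}
\item[(i)] for every gamble $X$ with finite riskiness, accepting $tX$ is dominant for all sufficiently small $t>0$;
\item[(ii)] the same holds for every gamble $X$ with values in $\{-1,1\}$;
\item[(iii)] $\rho_h(W)\to1$ as $h\to0$.
\end{itemize}
\end{theorem}

If $\rS(W)>0$ then $\rho_h(W)\le\ee^{h/\rS(W)}$, so (iii) holds. But (iii) holds whenever $W$ has a density $g$ with $\ln g$ uniformly continuous. For example, let $g(a)$ be proportional to $\ee^{-|a|+\psi(a)}$, where $\psi(a)=\sin(a^4)/(1+a^2)$ for $a<0$ and $\psi(a)=0$ otherwise. This density meets the regularity assumptions of MPST and satisfies (iii). Yet $\rS(W)=0$, because $\psi'$ is unbounded above.\footnote{The two-sided version of (iii) is the symmetry condition studied in conformal mapping by \citet{Carleson}.}

\section{Proofs of Theorems \ref{thm:iff} and \ref{thm:least}}\label{sec:proofs}

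\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Let $r=\rR(X)$ and $K(a)=\min\{1,\ee^{a/r}\}$, so that $K$ is the c.d.f.\ of $-r\cE$ and $\mu\, n_X(a)=K(a)-\E{K(a-X)}$. By Jensen's inequality,
\[
\E{K(a-X)}\le\min\left\{1,\ee^{a/r}\,\E{\ee^{-X/r}}\right\}\le K(a),
\]
so $n_X\ge0$. For each $x$, the function $a\mapsto K(a)-K(a-x)$ has constant sign and integral $x$. Fubini's theorem thus gives $\int n_X=1$. If $X$ is bounded, the two terms in \eqref{eq:n} both equal $\ee^{a/r}$ when $a\le\min X$, and both equal $1$ when $a\ge\max X$.

Let $\Delta(a)=G(a)-\E{G(a-X)}$. This function is bounded and right-continuous, and accepting $X$ is dominant exactly when $\Delta\ge0$. The variable $W+N_X$ has density
\[
f(a)=\E{n_X(a-W)}=\frac{\P{W-r\cE\le a}-\P{W+X-r\cE\le a}}{\mu}=\frac{\E{\Delta(a+r\cE)}}{\mu}.
\]
Writing out the last expectation, we obtain
\begin{equation}\label{eq:key}
\ee^{-a/r}f(a)=\frac1{\mu r}\int_a^\infty\ee^{-b/r}\Delta(b)\,\dd b.
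\end{equation}
In particular $f$ is continuous, and $\rS(W+N_X)\ge r$ if and only if the left-hand side is non-increasing. By \eqref{eq:key}, this is equivalent to $\Delta\ge0$ almost everywhere, and so by right-continuity to $\Delta\ge0$ everywhere.
\end{proof}

The proof of Theorem~\ref{thm:least} uses two standard facts about the walk $T_n$. For $x\in\RR$ let $\tau_x=\inf\{n\ge0:T_n>x\}$, so that $\tau_x<\infty$ exactly when $D>x$. We write $\E{Z;A}$ for $\E{Z\mathbf 1_A}$.

First, the walk is at its running maximum at time $\tau_x$. By the strong Markov property,
\begin{equation}\label{eq:markov}
D=T_{\tau_x}+D'\quad\text{on }\{\tau_x<\infty\},
\end{equation}
where, given the walk up to time $\tau_x$, the variable $D'$ is distributed as $D$. Let $\chi$ be the measure $\P{\tau_0<\infty,\ T_{\tau_0}\in\cdot\,}$ on $(0,\infty)$, and let $p$ be its mass. Applying \eqref{eq:markov} repeatedly with $x=0$ shows that $p<1$, as otherwise $D$ would be infinite, and that the law of $D$ is
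\begin{equation}\label{eq:geometric}
(1-p)\sum_{j=0}^\infty\chi^{*j},
\end{equation}
where $\chi^{*j}$ is the $j$-fold convolution.

Second, suppose that a measurable $\psi\colon\RR\to[0,\infty)$ satisfies $\E{\psi(a-X)}\le\psi(a)$ for all $a$. Then $\psi(a+T_n)$ is a non-negative supermartingale, and optional stopping gives
\begin{equation}\label{eq:stopping}
\psi(a)\ge\E{\psi(a+T_{\tau_x});\ \tau_x<\infty}\quad\text{for all }a,x\in\RR.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
(i) Let $D_1=\sup_{n\ge1}(T_n-T_1)$. This variable is distributed as $D$ and is independent of $X_1$. Moreover,
\begin{equation}\label{eq:lindley}
-D=\min\{0,\,X_1-D_1\}\le X_1-D_1.
\end{equation}
Hence $-D_1+X_1$ first-order stochastically dominates $-D_1$.

(ii) Taking left limits in \eqref{eq:fosd} shows that \eqref{eq:stopping} applies to $\psi(b)=\P{W<b}$. We use it at the point $a-x$. When $\tau_x$ is finite we have $a-x+T_{\tau_x}>a$, and therefore
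\begin{equation}\label{eq:tail}
\P{W<a-x}\ge G(a)\,\P{D>x}.
\end{equation}
Subtracting both sides from $G(a)$ gives $\P{a-x\le W\le a}\le G(a)\,\P{D\le x}\le\P{D\le x}$.

(iii) We may assume $\E{W}=0$, so that $u_W(a)\ge a$ for all $a$. By \eqref{eq:sosd}, inequality \eqref{eq:stopping} applies to $u_W$, and so
\begin{equation}\label{eq:value}
u_W(a)\ge\E{a+T_{\tau_x};\ \tau_x<\infty}\quad\text{for all }a,x\in\RR.
\end{equation}
With $a=x=0$ this gives $\int y\,\chi(\dd y)\le u_W(0)<\infty$. By \eqref{eq:geometric}, the mean $m=\E{D}$ is finite. Now fix $a$ and choose $x=m-a$, which is the threshold of \citet{DLT}. By \eqref{eq:markov} and \eqref{eq:value},
\begin{align*}
u_{m-D}(a)&=\E{a+D-m;\ D>x}\\
&=\E{a+T_{\tau_x}+(D'-m);\ \tau_x<\infty}\\
&=\E{a+T_{\tau_x};\ \tau_x<\infty}\ \le\ u_W(a).
\end{align*}
Since $W$ and $m-D$ both have mean zero, $W$ is a mean-preserving spread of $m-D$.
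\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Second-Order Stochastic Dominance.}
MPST show that accepting $X$ is second-order dominant when $\rR(X)\le\rS_2(W)$, where $\rS_2(W)=(\sup_a g(a)/G(a))^{-1}\ge\rS(W)$. This too becomes an equivalence after smoothing. Let $F$ be the c.d.f.\ of $W+N_X$. Equation \eqref{eq:key} gives $f-rf'=\Delta/\mu$ almost everywhere, and $f$ vanishes at $-\infty$, so
\[
F(a)-rf(a)=\frac1\mu\int_{-\infty}^a\Delta(b)\,\dd b.
\]
Thus, for $W$ with finite mean and $\rR(X)<\infty$, condition \eqref{eq:sosd} holds if and only if $\rR(X)\le\rS_2(W+N_X)$. For a given $W$, assuming risk aversion can force the acceptance of more gambles. By Theorem~\ref{thm:least}, however, it does not reduce the least background risk at all.

\paragraph{Limited Liability.}
If final wealth is truncated from below at $\ell$, dominance means that $\Delta(a)\ge0$ for $a\ge\ell$. By \eqref{eq:key}, this holds if and only if $\ee^{-a/r}f(a)$ is non-increasing on $[\ell,\infty)$. So Theorem~\ref{thm:iff} extends to this setting. We do not claim an analogue of Theorem~\ref{thm:least}.

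\paragraph{Gambles Without a Mean.}
Inequality \eqref{eq:tail} uses no assumption on $X$, and \eqref{eq:lindley} needs only $D<\infty$. Letting $x\to\infty$ in \eqref{eq:tail}, we see that an arbitrary real random variable is dominant under some background risk if and only if its maximal loss is almost surely finite.

\paragraph{Choice Between Two Gambles.}
One might hope that Theorem~\ref{thm:least} extends to a choice between any two gambles $X$ and $Y$ with $\epsilon=\E{X}-\E{Y}>0$. In \S\ref{sec:two} of the Appendix we show that it does not: a least risky background risk need not exist. We nevertheless find the least variance to leading order. For gambles supported in an interval of length $M$, it equals
\[
\left(\frac{\Var(X)-\Var(Y)}{2\epsilon}\right)^2
\]
up to an error of at most $6M^3/\epsilon$, and the order of this error cannot be improved. We also find the leading term when the variances are equal. We do not have an exact formula for a fixed pair.

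\newpage
\appendix

\section{Proofs Omitted from the Main Text}

We use two classical results, valid whenever $0<\E{X}<\infty$; see also \citet[Chs.~VIII and X]{Asmussen}. By the identity of \citet{Spitzer}, the measure $\nu=\sum_{n\ge1}\frac1n\P{T_n\in\cdot\,}$ on $(0,\infty)$ is finite, and
\begin{equation}\label{eq:spitzer}
\E{\ee^{itD}}=\exp\int_0^\infty(\ee^{ity}-1)\,\nu(\dd y)\quad\text{for all }t\in\RR.
\end{equation}
By a theorem of \citet{KW}, $\E{D^2}$ is finite if and only if $\E{\max\{-X,0\}^3}$ is finite.

\begin{proof}[Proof of Corollary~\ref{cor:variance}]
Parts (i) and (iii) of Theorem~\ref{thm:least} give $\sigma_*(X)^2=\Var(D)$. By \eqref{eq:spitzer}, $D$ is compound Poisson, so its variance is $\int y^2\,\nu(\dd y)$. This is the stated series, and the criterion for finiteness is that of Kiefer and Wolfowitz.

For uniqueness, suppose $W$ has mean zero and finite variance and makes $X$ dominant. Let $m=\E{D}$. Then
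\[
\Var(W)-\Var(D)=2\int\big(u_W(a)-u_{m-D}(a)\big)\,\dd a,
\]
and the integrand is continuous and non-negative. Equal variances therefore force $u_W=u_{m-D}$, so that $W$ is distributed as $m-D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
Let $r=\rR(X)<\infty$. The inequality $n_X\ge0$ says that accepting $X$ is dominant under $-r\cE$, which has variance $r^2$. This variable has no atoms, whereas $\P{D=0}=1-p>0$. The uniqueness in Corollary~\ref{cor:variance} gives $\sigma_*(X)<r$.

Now suppose $X\ge-L$. We show that $r\cE$ is distributed as $D+O$ for an independent $O$ with values in $[0,L]$. This factorization belongs to classical ruin theory, and we include the computation. The martingale $\exp(T_{\min\{n,\tau_0\}}/r)$ is bounded by $\ee^{L/r}$ and tends to zero on $\{\tau_0=\infty\}$. Hence $\int\ee^{y/r}\chi(\dd y)=1$. The measure $\chi$ is concentrated on $(0,L]$. Define
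\[
k(x)=\frac1{r(1-p)}\int_{(x,L]}\ee^{(y-x)/r}\,\chi(\dd y),\qquad 0\le x\le L.
\]
For $\lambda\ge0$, Tonelli's theorem and \eqref{eq:geometric} give
\[
\int_0^L\ee^{-\lambda x}k(x)\,\dd x
=\frac{\int(\ee^{y/r}-\ee^{-\lambda y})\,\chi(\dd y)}{(1-p)(1+r\lambda)}
=\frac{1-\int\ee^{-\lambda y}\,\chi(\dd y)}{(1-p)(1+r\lambda)}
=\frac{\E{\ee^{-\lambda r\cE}}}{\E{\ee^{-\lambda D}}}.
\]
So $k$ is the density of a variable $O$ as required, and $\Var(D)=r^2-\Var(O)$.

Since $k$ is non-increasing, it is a mixture of uniform densities on intervals $[0,z]$ with $z\le L$. That is, $O$ is distributed as $UZ$, where $U$ is uniform on $[0,1]$ and $Z\in[0,L]$ is independent. With $z=\E{Z}$,
\[
\Var(O)=\frac{\E{Z^2}}3-\frac{z^2}4\le\frac{Lz}3-\frac{z^2}4\le\frac{L^2}9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Clearly (i) implies (ii). Assume (ii), and let $X$ equal $-1$ with probability $q\in(0,1/2)$ and $1$ otherwise. Condition \eqref{eq:fosd} for $hX$ reads
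\[
q\,\big(G(a+h)-G(a)\big)\le(1-q)\big(G(a)-G(a-h)\big)\quad\text{for all }a.
\]
Hence $\limsup_{h\to0}\rho_h(W)\le(1-q)/q$. Letting $q\to1/2$ yields (iii).

Assume (iii), and let $X$ have finite riskiness. Put $\delta=\mu/2$ and $X'=\delta\lfloor X/\delta\rfloor$. Since $X-\delta<X'\le X$, the variable $X'$ is a gamble with finite riskiness, say $r$. For all small $t$, the number $h=t\delta$ satisfies $\rho_h(W)\le\ee^{\delta/r}$. Fix such a $t$ and any $a\in\RR$, and let $y_j=\ee^{j\delta/r}$ for $j\in\mathbb Z$. The slopes
\[
c_j=\frac{G(a+(j+1)h)-G(a+jh)}{y_{j+1}-y_j}
\]
are non-negative and non-increasing in $j$. Thus $G(a+jh)\le G(a)+c_0(y_j-1)$ for every integer $j$. Substituting $j=-X'/\delta$ and taking expectations,
\[
\E{G(a-tX)}\le\E{G(a-tX')}\le G(a)+c_0\left(\E{\ee^{-X'/r}}-1\right)\le G(a).
\]
This proves (i).
\end{proof}

\section{Gambles with Infinite Riskiness}\label{sec:infinite}

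In Theorem~\ref{thm:iff} the background risk is compared with an exponential one. For a general gamble, $-D$ can play this role. Let $X$ and $D$ be independent, and define
\[
v(a)=\frac{\P{-D\le a}-\P{X-D\le a}}{\mu}.
\]
By \eqref{eq:lindley}, $v(a)=0$ for $a<0$ and $v(a)=\P{X-D>a}/\mu$ for $a\ge0$. It integrates to one for the same reason as $n_X$. Let $V_X$ have density $v$. Its values lie between zero and the largest possible gain.

\begin{proposition}
For any gamble $X$ and any background risk $W$, accepting $X$ is dominant if and only if $W+V_X$ is distributed as $Z-D$ for some $Z$ independent of $D$.
\end{proposition}

\begin{proof}
The function $d(a)=\mathbf 1_{a\ge0}-\P{X\le a}$ is integrable, with integral $\mu$. We have $\Delta(a)=\E{d(a-W)}$ and $\mu v(a)=\E{d(a+D)}$. Writing hats for Fourier transforms and $\varphi$ for characteristic functions,
\[
\hat\Delta\,\varphi_{-D}=\hat d\,\varphi_W\,\varphi_{-D}=\mu\,\varphi_{W+V_X}.
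\]
If $\Delta\ge0$, take $Z$ with density $\Delta/\mu$. Conversely, suppose $\varphi_{W+V_X}=\varphi_Z\varphi_{-D}$. By \eqref{eq:spitzer}, $\varphi_{-D}$ has no zeros, so $\hat\Delta=\mu\varphi_Z$. Hence $\Delta(a)\,\dd a$ is a positive measure, and $\Delta\ge0$ by right-continuity.
\end{proof}

\section{Choice Between Two Gambles}\label{sec:two}

In this section $X$ and $Y$ are arbitrary bounded random variables, with c.d.f.s $F_X$ and $F_Y$. Choosing $X$ over $Y$ is \emph{dominant} under $W$ if $W+X$ first-order stochastically dominates $W+Y$. With $d=F_Y-F_X$, this means that
\begin{equation}\label{eq:two}
\E{d(a-W)}\ge0\quad\text{for all }a\in\RR.
\end{equation}
Let $\sigma_*(X,Y)$ be the infimum of the standard deviations of such $W$. Integration by parts gives
\begin{equation}\label{eq:moments}
\int x^jd(x)\,\dd x=\frac{\E{X^{j+1}}-\E{Y^{j+1}}}{j+1},\qquad j=0,1,\dots
\end{equation}

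We first show that Theorem~\ref{thm:least}(iii) has no analogue here.

\begin{proposition}
Let $X$ equal $1$ or $3$ with probabilities $3/5$ and $2/5$, and let $Y$ equal $0$ or $2$ with probabilities $2/5$ and $3/5$. There are two mean-zero background risks satisfying \eqref{eq:two} that are not both mean-preserving spreads of any single background risk satisfying \eqref{eq:two}.
\end{proposition}

\begin{proof}
The function $5d$ equals $2,-1,2$ on $[0,1),[1,2),[2,3)$, and vanishes elsewhere. If $W$ is Bernoulli with parameter $q$, then $5\,\E{d(a-W)}$ takes only the values $0$, $2(1-q)$, $3q-1$, $2-3q$ and $2q$. So \eqref{eq:two} holds for $q=1/3$ and for $q=2/3$. After centering, these two risks are supported in $[-1/3,2/3]$ and $[-2/3,1/3]$. If both are mean-preserving spreads of $W'$, then $|W'|\le1/3$ almost surely. But then $\E{d(3/2-W')}=-1/5$.
\end{proof}

MPST show that \eqref{eq:two} holds when $\E{X}>\E{Y}$ and the logarithm of the density of $W$ is sufficiently flat. The next two results refine their argument and add matching lower bounds.

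\begin{theorem}\label{thm:two}
Let $X$ and $Y$ take values in a common interval of length $M$, with $\epsilon=\E{X}-\E{Y}>0$. Put $m=(\Var(X)-\Var(Y))/(2\epsilon)$. Then
\[
m^2-\frac{M^3}{3\epsilon}\ \le\ \sigma_*(X,Y)^2\ \le\ m^2+\frac{6M^3}{\epsilon}.
\]
\end{theorem}

\begin{proof}
Shift $X$ and $Y$ by a common constant so that $\E{X}+\E{Y}=0$. The interval then contains zero. By \eqref{eq:moments} and $|d|\le1$,
\[
\int d(x)\,\dd x=\epsilon,\qquad\int x\,d(x)\,\dd x=\epsilon m,\qquad\int x^2|d(x)|\,\dd x\le\frac{M^3}3.
\]
Suppose $W$ satisfies \eqref{eq:two} and has mean zero and finite variance. Then
\[
0\le\int(a-m)^2\,\E{d(a-W)}\,\dd a=\epsilon\Var(W)+\int x^2d(x)\,\dd x-\epsilon m^2,
\]
which gives the lower bound.

For the upper bound we may assume $m\ge0$, replacing $(X,Y,W)$ by $(-Y,-X,-W)$ if necessary. Let $s=\sqrt{2M^3/\epsilon}$ and $A=\sqrt{m^2+s^2}$. Take $W=\Lambda-A\cE$, where $\Lambda$ has the Laplace density $h(a)=\ee^{-|a|/s}/(2s)$. Then $\Var(W)=2s^2+A^2=m^2+6M^3/\epsilon$. It remains to verify \eqref{eq:two}.

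The density $g(a)=\E{h(a+A\cE)}$ of $W$ satisfies $g'=(g-h)/A$. Both $\ln h$ and $\ln g$ are Lipschitz with constant $1/s$. Since $A\ge s$, we have almost everywhere
\[
|g''|=\left|\frac{g-h}{A^2}-\frac{h'}{A}\right|\le\frac g{A^2}+\frac{2h}{As}.
\]
The right-hand side changes by a factor of at most $\ee^{M/s}$ over a distance $M$. Fix $a$ and let $t=h(a)/g(a)=1-Ag'(a)/g(a)$, which lies in $[0,1+A/s]$. By Taylor's theorem,
\[
\frac1{\epsilon g(a)}\int g(a-x)d(x)\,\dd x\ \ge\ 1-\frac{m(1-t)}A-B\left(\frac1{A^2}+\frac{2t}{As}\right),
\qquad B=\frac{M^3}{6\epsilon}\,\ee^{M/s}.
\]
As $\epsilon\le M$, we have $M/s\le1/\sqrt2$, and so $B=s^2\ee^{M/s}/12\le s^2/5$. The lower bound is affine in $t$, so it suffices to check the two endpoints. At $t=0$ it is non-negative because $A(A-m)=As^2/(A+m)\ge s^2/2$. At $t=1+A/s$ it is at least $1-5B/s^2\ge0$.
\end{proof}

When the variances agree, the leading term is governed by the first moment in which the gambles differ. For $k\ge2$ and $\theta\in\{-1,1\}$, let $\cC_{k,\theta}$ be the class of random variables $Z$ such that
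\[
\E{\phi(Z)+\theta\phi^{(k-1)}(Z)}\ge0
\]
for every non-negative Schwartz function $\phi$. Let $c_{k,\theta}$ be the infimum of the standard deviations in this class.

\begin{theorem}\label{thm:asymptotic}
Let $X$ and $Y$ be bounded, with equal means and different distributions. Let $k$ be the least positive integer with $\delta=\E{X^k}-\E{Y^k}\ne0$, and let $\theta$ be the sign of $\delta$. Then $0<c_{k,\theta}<\infty$ and, as $\epsilon\downarrow0$,
\[
\sigma_*(X+\epsilon,Y)\sim c_{k,\theta}\left(\frac{|\delta|}{k!\,\epsilon}\right)^{1/(k-1)}.
\]
Moreover, $c_{2,\pm1}=1$, $c_{3,-1}=\sqrt2$ and $c_{3,1}=\sqrt{\pi^2/4-2}$.
\end{theorem}

The case $k=3$ shows that the error term in Theorem~\ref{thm:two} has the right order.

\begin{proof}
Write $n=k-1$, $\cC=\cC_{k,\theta}$ and $c=c_{k,\theta}$. The class $\cC$ is closed under translations and weak limits, and contains no constant. Hence $c>0$. Every derivative of a Logistic density is bounded in absolute value by a multiple of the density itself. A sufficiently wide Logistic density $g$ thus satisfies $|g^{(n)}|\le g$, and integration by parts places it in $\cC$. Hence $c<\infty$.

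Let $\lambda=(|\delta|/(k!\,\epsilon))^{1/n}$ and $d_\epsilon=F_Y-F_{X+\epsilon}$. By \eqref{eq:moments}, the $j$-th moment of $d_\epsilon$ is $\epsilon$ for $j=0$, is $O(\epsilon)$ for $0<j<n$, and is $\delta/k+O(\epsilon)$ for $j=n$. For smooth $\phi$ and small $\epsilon$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\left|\frac1\epsilon\int\phi(z+x/\lambda)\,d_\epsilon(x)\,\dd x-\phi(z)-\theta\phi^{(n)}(z)\right|
\le\frac C\lambda\max_{1\le j\le k}\ \sup_{|y-z|\le1}|\phi^{(j)}(y)|,
\end{equation}
where $C$ depends only on $X$ and $Y$.

For the lower bound, consider a sequence $\epsilon\to0$ and mean-zero risks $W_\epsilon$ that satisfy \eqref{eq:two} for $d_\epsilon$, with $\Var(W_\epsilon/\lambda)$ converging to a finite limit. Along a subsequence, $W_\epsilon/\lambda$ converges weakly to some $Z$. Let $\phi\ge0$ be a Schwartz function. Integrating \eqref{eq:two} against $\phi(a/\lambda)$ and using \eqref{eq:taylor}, we get $\E{(\phi+\theta\phi^{(n)})(W_\epsilon/\lambda)}\ge-O(1/\lambda)$. So $Z\in\cC$, and Fatou's lemma gives $\lim\Var(W_\epsilon/\lambda)\ge\E{Z^2}\ge c^2$.

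For the upper bound, fix $Z\in\cC$ with finite variance and $\eta>0$. Let $Z_\eta=(1+\eta)Z+\eta\Lambda$, where $\Lambda$ is now standard Logistic. Let $h$ and $g$ be the densities of $\eta\Lambda$ and $Z_\eta$. The test function $z\mapsto h(a-(1+\eta)z)$ shows that $g(a)+\theta(-1)^n(1+\eta)^ng^{(n)}(a)\ge0$. Therefore
\[
g(a)+\theta(-1)^ng^{(n)}(a)\ge\big(1-(1+\eta)^{-n}\big)\,g(a)\quad\text{for all }a.
\]
Apply \eqref{eq:taylor} to $\phi(z)=g(a-z)$ at $z=0$. As $g$ is a mixture of translates of $h$, the error is at most $C_\eta\, g(a)/\lambda$, with $C_\eta$ independent of $a$. So for small $\epsilon$ we have $\int g(a-x/\lambda)d_\epsilon(x)\,\dd x\ge0$ for all $a$, which is \eqref{eq:two} for $W=\lambda Z_\eta$. Hence $\limsup\sigma_*(X+\epsilon,Y)^2/\lambda^2\le\Var(Z_\eta)$. Now let $\eta\to0$ and take the infimum over $Z$.

It remains to compute the constants. Theorem~\ref{thm:two} gives $c_{2,\pm1}=1$. Let $k=3$, and let $Z\in\cC$ have mean zero and finite variance. By a smooth cutoff and dominated convergence, the inequality defining $\cC$ extends to smooth $\phi\ge0$ with bounded second derivative.

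If $\theta=-1$, the choice $\phi(z)=z^2$ gives $\Var(Z)\ge2$. The density $\ee^{-|z|}/2$ attains this bound. It belongs to $\cC$, since under it $\E{\phi(Z)-\phi''(Z)}=\phi(0)$.

If $\theta=1$, take $\phi(z)=z^2-\pi^2/4+\pi\cos z$, which attains its minimum value $0$ at $\pm\pi/2$. This gives $\Var(Z)\ge\pi^2/4-2$. The density $\frac12\cos z$ on $[-\pi/2,\pi/2]$ attains this bound. It belongs to $\cC$, since under it $\E{\phi(Z)+\phi''(Z)}=\frac12(\phi(-\pi/2)+\phi(\pi/2))$.
\end{proof}

\end{document}
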